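\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\poly}{\operatorname{Pol}}
\newcommand{\Red}{\operatorname{Red}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fL}{\mathfrak L}
\newcommand{\sK}{\mathsf K}
\newcommand{\sC}{\mathsf C}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Or}{\mathsf O}

\title{Creation operators and key expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

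\begin{document}

\begin{abstract}
Nadeau, Spink and Tewari build Schubert polynomials from monomial positive solutions of $\sum Y_i\partial_i=\id$. We classify these solutions, and we construct a solution of a different kind which takes every key polynomial to a key polynomial or to zero. We then give a creation formula for double Grothendieck polynomials whose summands are two-alphabet Lascoux polynomials. The same argument proves the positivity, conjectured by Marberg and Scrimshaw, of symplectic Grothendieck polynomials in $P$-Lascoux polynomials and of involution Schubert polynomials in $P$- and $Q$-key polynomials.
\end{abstract}

\maketitle

\section{Introduction}

The group $S_\infty$ generated by the transpositions $s_i=(i,i+1)$ acts on $\poly=\ZZ[x_1,x_2,\ldots]$, and gives rise to the divided differences $\partial_i=(1-s_i)/(x_i-x_{i+1})$. We write $\ell(w)$ for the length of $w$ and $\Red(w)$ for its set of reduced words. The Schubert polynomials $\fS_w$ \cite{LS82} are the homogeneous polynomials such that $\fS_{\id}=1$, and $\partial_i\fS_w$ is $\fS_{ws_i}$ if $w(i)>w(i+1)$ and is $0$ otherwise.

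Nadeau--Spink--Tewari \cite{NST} call degree $1$ operators $Y_1,Y_2,\ldots$ \emph{creation operators} if $\sum Y_i\partial_i=\id$ on the ideal $\poly^+$ of polynomials without constant term. Induction on $\ell(w)$ then gives
\begin{equation}\label{eq:creation}
\fS_w=\sum_{(i_1,\ldots,i_k)\in\Red(w)}Y_{i_k}\cdots Y_{i_1}(1).
\end{equation}
Their main result \cite[Theorem 1.1]{NST} is this formula for the monomial positive operators $Y_i=\mathsf Zx_i\mathsf R_i$, where $\mathsf R_if=f(x_1,\ldots,x_{i-1},0,x_i,\ldots)$ and $\mathsf Z=\sum_{k\ge0}\mathsf R_1^k$. They also find creation operators $\mathsf B_i$ for which the nonzero summands are slide polynomials. Later work expands double Schubert polynomials into double forest polynomials \cite{BGNST}, and Grothendieck polynomials into grove polynomials \cite{Grove}.

Key positivity is stronger than slide positivity \cite{AS}, and hence than monomial positivity. That Schubert polynomials are key positive is a theorem of Lascoux--Sch\"utzenberger \cite{LS89} and Reiner--Shimozono \cite{RS}. Its $K$-theoretic version, conjectured by Reiner and Yong, is due to Shimozono--Yu \cite{SY}. Both results concern a single alphabet and were proved with insertion algorithms.

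In this paper we bring creation formulas to the level of key polynomials, and use them to find new expansions. Our first result shows that the creation operators themselves can be made key positive. Call a finitely supported sequence in $\NN=\{0,1,\ldots\}$ a \emph{code}, and let $\kappa_b$ be the key polynomial of a code $b$. Given $i\geq1$, put $k=\max_{j>i}b_j$. If $b_i\le k$ and $b_1,\ldots,b_{i-1}\le k+1$, set
\begin{equation}\label{eq:star}
b\star i=(b_1,\ldots,b_{i-1},\,k+1,\,b_i,\,b'_{i+1},\,b'_{i+2},\ldots),\qquad
b'_j=\min\bigl(b_{j+1},\max(b_{i+1},\ldots,b_j)\bigr),
\end{equation}
and $\sK_i\kappa_b=\kappa_{b\star i}$. Otherwise set $\sK_i\kappa_b=0$.

\begin{thm}[Section~\ref{sec:key}]\label{thm:key}
The $\sK_i$ are creation operators. Thus \eqref{eq:creation} holds with every summand a key polynomial or zero. Moreover, any $f\in\poly^+$ whose divided differences $\partial_if$ are all key positive is itself key positive.
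\end{thm}

We also determine all monomial positive creation operators (Theorem~\ref{thm:classify}). There are uncountably many, and none of them is key positive.

One would like such a formula in equivariant $K$-theory. The literal analogue of Theorem~\ref{thm:key} already fails in ordinary $K$-theory (Proposition~\ref{prop:nogo}). We obtain the formula by letting the operators depend on the shape built so far. Put
\[
a\oplus b=a+b+\beta ab,\qquad \pi_i=\partial_i\,x_i(1+\beta x_{i+1}),\qquad \pi_{s:i}=\pi_{s-1}\pi_{s-2}\cdots\pi_i,
\]
with $\pi_{i:i}=\id$. A superscript $x$ or $y$ indicates the alphabet acted on. For a partition $\lambda$ let $D_\lambda=\prod_{(i,j)\in\lambda}(x_i\oplus y_j)$. A \emph{double Lascoux polynomial} is the result of applying any sequence of operators $\pi^x_i$ and $\pi^y_j$ to some $D_\lambda$.

Let $T$ be an increasing tableau, meaning that its rows and columns strictly increase. Let $w(T)$ be the Demazure product of its entries, read from right to left along the rows, starting at the top. For a cell $c=(i,j)$ with entry $r$, let $s$ be the number of entries less than $r$ in column $j-1$, and let $t$ be the number of entries less than $r$ in row $i-1$. Take $s=r$ if $j=1$, and $t=r$ if $i=1$. The \emph{cell creator} of $c$ is the operator
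\[
\sC_c=\pi^x_{s:i}\,\pi^y_{t:j}\,(x_i\oplus y_j).
\]

\begin{thm}[Section~\ref{sec:double}]\label{thm:double}
The double Grothendieck polynomial of any $w\in S_\infty$ is
\[
\fG_w(x;y)=\sum_{T:\ w(T)=w}\beta^{|T|-\ell(w)}\;\sC_{c_1}\sC_{c_2}\cdots\sC_{c_{|T|}}(1),
\]
where $c_1,c_2,\ldots$ are the cells of the increasing tableau $T$ in weakly increasing order of entries. Each $\sC_{c_1}\cdots\sC_{c_{|T|}}(1)$ is a double Lascoux polynomial.
\end{thm}

Setting $y=0$ recovers the expansion of \cite{SY}. To our knowledge the two-alphabet statement is new even for double Schubert polynomials, where $\beta=0$. Kirillov \cite{Kir} uses the name ``double key polynomial'' for certain sums over compatible sequences, which we do not use. A different operator formula for $\fG_w(x;y)$ is given in \cite{SS}.

Cutting the proof along the diagonal handles the polynomials $\fG^{\Sp}_z$ and $\fS^{\Or}_z$ which represent symplectic and orthogonal orbit closures in the flag variety \cite{WY}. For a strict partition $\mu$, Marberg--Scrimshaw \cite{MS} define \emph{$P$-Lascoux polynomials} by applying operators $\pi_i$ to $\prod_{(i,j)\in\mu}(x_i\oplus x_{i+j})$. At $\beta=0$ these are the \emph{$P$-key polynomials}. The \emph{$Q$-key polynomials} arise in the same way, with $\beta=0$, from $\prod_{(i,j)\in\mu}(x_i+x_{i+j-1})$.

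\begin{thm}[Section~\ref{sec:inv}]\label{thm:inv}
Every $\fG^{\Sp}_z$ is an $\NN[\beta]$-linear combination of $P$-Lascoux polynomials, so its specialization at $\beta=0$ is a sum of $P$-key polynomials. Every $\fS^{\Or}_z$ is an $\NN$-linear combination of $Q$-key polynomials.
\end{thm}

This is the positivity asserted by the three motivating conjectures of \cite{MS}; see \cite{HW} for a recent discussion of the symplectic one. The symplectic sums were also expected to be multiplicity-free. We show in Remark~\ref{rem:mult} that this refinement fails in large rank. We do not treat orthogonal Grothendieck polynomials.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
\S&\textbf{Polynomials}&\textbf{Index set}&\textbf{Summands}\\ \hline
\ref{sec:mon}&$\fS_w$&reduced words&monomial positive\\ \hline
\ref{sec:key}&$\fS_w$&reduced words&key polynomials\\ \hline
\ref{sec:double}&$\fG_w(x;y)$&increasing tableaux&double Lascoux polynomials\\ \hline
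\ref{sec:inv}&$\fG^{\Sp}_z$, $\fS^{\Or}_z$&shifted tableaux&$P$-Lascoux, $Q$-key polynomials\\ \hline
\end{tabular}
\smallskip
\caption{Creation formulas}\label{tab}
\end{table}

\subsection{Outline of the paper}
Table~\ref{tab} lists the formulas we prove. Section~\ref{sec:mon} contains the classification, and Section~\ref{sec:key} treats the operators $\sK_i$. Sections~\ref{sec:double} and~\ref{sec:inv} prove Theorems~\ref{thm:double} and~\ref{thm:inv}, and can be read without the preceding two.

\section{Monomial positive creation operators}\label{sec:mon}

We write $[x^a]f$ for the coefficient of $x^a$ in $f$. An operator is \emph{positive} in a basis if its matrix in that basis has entries in $\NN$.

\begin{defn}
A \emph{step at $i$} is a move $a\to s_ia$ between codes, where $a_i>0=a_{i+1}$. It is \emph{marked} by choosing one of the monomials $x^a/x_i$ and $x^{s_ia}/x_{i+1}$, which coincide if $a_i=1$. A \emph{route} from a code $c$ is an infinite sequence of successive marked steps starting at $c$.
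\end{defn}

\begin{thm}\label{thm:classify}
Choose a route from each nonzero code. Let $Y_i(x^b)$ be the sum of the $x^c$ whose route contains a step at $i$ marked by $x^b$. Then the $Y_i$ are creation operators. Every monomial positive family of creation operators comes from exactly one choice of routes.
\end{thm}

\begin{proof}
Degree $1$ operators with matrix entries $y^c_{i,b}=[x^c]Y_i(x^b)$ are creation operators if and only if
\begin{equation}\label{eq:dualcreation}
[x^c]f=\sum_{i,b}y^c_{i,b}\,[x^b]\partial_if\qquad\text{for all }c\ne0\text{ and all }f.
\end{equation}
If $(b_i,b_{i+1})=(p,q)$, let $a(r)$ be $b$ with these two entries replaced by $(p+q+1-r,\,r)$. Applying $\partial_i$ to monomials gives
\begin{equation}\label{eq:edges}
[x^b]\partial_if=\sum_{r=0}^{\min(p,q)}\bigl([x^{a(r)}]f-[x^{s_ia(r)}]f\bigr).
\end{equation}
When $x^b$ marks the step $a\to s_ia$, this equals $[x^a]f-[x^{s_ia}]f$. A route never repeats a code, so these differences telescope along it to $[x^c]f$. Each $Y_i(x^b)$ is a finite sum, since a given code can be reached from only finitely many others. This proves the first claim.

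Conversely, suppose that \eqref{eq:dualcreation} holds with all $y^c_{i,b}\in\NN$, and fix $c$. Form the directed graph on codes with an edge $a\to s_ia$ whenever $a_i>a_{i+1}$. Its components are the rearrangement classes. Each is graded, with finite levels, by the number of pairs $j<l$ with $a_j<a_l$. For every $(i,b)$, add the weight $y^c_{i,b}$ to each edge $a(r)\to s_ia(r)$. By \eqref{eq:dualcreation} and \eqref{eq:edges}, the net outflow at a vertex $a$ is $\delta_{a,c}$.

Sum this over the levels $\le h$ of a component. The total weight from level $h$ to level $h+1$ is then $1$ if these levels contain $c$, and $0$ otherwise. Hence the edges of nonzero weight have weight $1$ and form one infinite path from $c$. If $\min(p,q)\ge1$, then $a(0)$ and $a(1)$ lie in different components, which forces $y^c_{i,b}=0$. So each edge of the path is a step, and its weight comes from exactly one marking.
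\end{proof}

\begin{eg}
For $\mathsf Zx_i\mathsf R_i$, the route moves each nonzero entry once, starting with the last, and then repeats. Its marks are $x^{s_ia}/x_{i+1}$. For $\mathsf B_i$, the route always moves the last nonzero entry, and its marks are $x^a/x_i$.
\end{eg}

\section{Key polynomials}\label{sec:key}

The $\pi_i$ are idempotent, satisfy the braid relations, fix $1$, and commute with multiplication by $s_i$-invariants. The \emph{Lascoux polynomials} are defined by $\fL_\lambda=x^\lambda$ for partitions $\lambda$, together with
\begin{equation}\label{eq:keyrule}
\pi_i\fL_a=\begin{cases}\fL_{s_ia}&\text{if }a_i>a_{i+1}\\ \fL_a&\text{otherwise.}\end{cases}
\end{equation}
At $\beta=0$ they are the key polynomials $\kappa_a$, and the $\kappa_a$ with $a\in\NN^N$ form a basis of $\poly_N=\ZZ[x_1,\ldots,x_N]$ \cite{RS}. We write $[\kappa_a]f$ for coefficients in this basis, and $e_k$ for the $k$th unit vector. Until Proposition~\ref{prop:nogo} we take $\beta=0$, so that
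\begin{equation}\label{eq:commute}
\pi_j-1=x_{j+1}\partial_j,\qquad(\pi_j-1)x_j=x_{j+1}\pi_j.
\end{equation}

\subsection{Key creators}

\begin{lem}\label{lem:coeff}\leavevmode
\begin{enumerate}
\item If $a_j>a_{j+1}$, then $[\kappa_a]f=[\kappa_{s_ja}](\pi_j-1)f$.
\item If $c\in\NN^{N-1}$, $m\ge\max(1,c_1,\ldots,c_{N-1})$ and $g\in\poly_N$, then $[\kappa_{(c,m)}]\,x_Ng=[\kappa_{(c,m-1)}]\,g$.
\end{enumerate}
\end{lem}

Part (2) is a small piece of a Monk rule for key polynomials (compare \cite{AQ}). We prove it directly.

\begin{proof}
Part (1) is immediate from \eqref{eq:keyrule}. For (2) we may take $g=\kappa_b$ with $b\in\NN^N$. Let $\lambda$ be the decreasing rearrangement of $b$, and let $k$ be least with $\lambda_k=b_N$. Then $\lambda+e_k$ is a partition, and $\kappa_b=\pi_v\pi_{N:k}\,x^\lambda$ for some $v\in S_{N-1}$. By \eqref{eq:commute},
\[
x_N\kappa_b=\pi_v(\pi_{N-1}-1)\cdots(\pi_k-1)\,x^{\lambda+e_k}.
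\]
Expand the product. The term using all of $\pi_{N-1},\ldots,\pi_k$ is $\kappa_{b+e_N}$. A term omitting some $\pi_j$ is $\pm\kappa_a$, where $a$ rearranges $\lambda+e_k$ and $a_N\in\{\lambda_{j+1},\ldots,\lambda_N\}$. For such a term $a_N\le\lambda_k<\max a$, so $a\ne(c,m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Each $\sK_i$ raises degree by one. Let $f\in\poly^+$ and let $a$ be a nonzero code. Put $m=\max a$, and let $i$ be the last index with $a_i=m$. Choose $N>i$ with $a\in\NN^N$ and $f\in\poly_N$, and delete $a_i$ from $a$ to obtain $c\in\NN^{N-1}$. Using in turn Lemma~\ref{lem:coeff}(1), the relations \eqref{eq:commute} and Lemma~\ref{lem:coeff}(2), we get
\begin{align*}
[\kappa_a]f&=[\kappa_{(c,m)}]\,(\pi_{N-1}-1)\cdots(\pi_i-1)f\\
&=[\kappa_{(c,m)}]\,x_N\,\pi_{N:i+1}\,\partial_if
=[\kappa_{(c,m-1)}]\,\pi_{N:i+1}\,\partial_if.
\end{align*}
For $b\in\NN^N$, the operator $\pi_{N:i+1}$ carries the largest of $b_{i+1},\ldots,b_N$ to position $N$. In the notation of \eqref{eq:star},
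\[
\pi_{N:i+1}\,\kappa_b=\kappa_{(b_1,\ldots,b_i,\,b'_{i+1},\ldots,b'_{N-1},\,k)}.
\]
This index is $(c,m-1)$ exactly when $b\star i$ is defined and equals $a$. Hence $[\kappa_a]f=[\kappa_a]\sK_i\partial_if$. Finally, the last maximal entry of any $b\star j$ is in position $j$, so $[\kappa_a]\sK_j\partial_jf=0$ for $j\ne i$.
\end{proof}

\begin{eg}
The reduced words of $w=21534$ are $143$, $431$ and $413$. The first builds the codes $1$, $1001$, $102$, and the second builds $0001$, $002$, $3$. The third builds $0001$ and $2$, after which $\sK_3\kappa_2=0$. Thus $\fS_{21534}=\kappa_{102}+\kappa_3$.

The positivity criterion also applies to polynomials that are not Schubert positive. For instance, $f=\fS_{31254}-\fS_{4123}=x_1^2(x_2+x_3+x_4)$ has nonzero divided differences $\partial_1f=\kappa_{0101}$ and $\partial_4f=\kappa_2$.
\end{eg}

\subsection{Obstructions}

\begin{prop}
No family of creation operators is both monomial positive and key positive.
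\end{prop}

\begin{proof}
Theorem~\ref{thm:classify} would give $Y_1(x_1x_2)=0$. The creation identity for $x_1^2x_2$ then forces $Y_2(x_1^2)=\kappa_{21}$. The only nonzero divided difference of $\kappa_{12}$ is $\partial_2\kappa_{12}=x_1^2+\kappa_{101}$, so $Y_2\kappa_{101}=\kappa_{12}-\kappa_{21}$.
\end{proof}

In $K$-theory, Grothendieck coefficients are extracted by the operators $\widehat\partial_i=(1+\beta x_i)\partial_i$; see \cite[\S2]{Grove}.

\begin{prop}\label{prop:nogo}
No $\ZZ[\beta]$-linear operators $Y_i$ whose matrices in the Lascoux basis have entries in $\NN[\beta]$ satisfy $\sum Y_i\widehat\partial_i=\id$ on $\poly^+[\beta]$.
\end{prop}

\begin{proof}
Both $\fL_{12}=x_1x_2(x_1\oplus x_2)$ and $\fL_{22}=x_1^2x_2^2$ are killed by $\widehat\partial_i$ for $i\ne2$, while
\[
\widehat\partial_2\fL_{12}=\fL_2+\fL_{101}+\beta\fL_{201}+\beta\fL_{12},\qquad
\widehat\partial_2\fL_{22}=\fL_{201}+\beta\fL_{22}.
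\]
By positivity, the first equation makes $Y_2\fL_{201}$ a multiple of $\fL_{12}$. The second makes it congruent to $\fL_{22}$ modulo $\beta$.
\end{proof}

\section{Double Grothendieck polynomials}\label{sec:double}

\subsection{The Hecke algebra}
We use the generating functions of Fomin--Stanley \cite{FS} and Fomin--Kirillov \cite{FK}. Fix $n$. Let $\mathcal H$ be the $\ZZ[\beta]$-algebra with generators $u_1,\ldots,u_{n-1}$, subject to the braid relations and $u_i^2=\beta u_i$. It has a basis $(u_w)_{w\in S_n}$. We extend scalars to rational functions of $x$ and $y$, and let the operators $\pi_i$ act on the coefficients. Put
\[
h_i(x)=1+xu_i,\qquad A_r(x)=h_{n-1}(x)\cdots h_r(x),\qquad B_r(x)=h_r(x)\cdots h_{n-1}(x),
\]
so that $A_n=B_n=1$. Note that $u_e$ commutes with $A_r$ and $B_r$ whenever $e\le r-2$.

The double Grothendieck polynomials are defined by $\fG_{w_0}=\prod_{i+j\le n}(x_i\oplus y_j)$ and by $\fG_{ws_i}=\partial_i^x(1+\beta x_{i+1})\fG_w$ when $w(i)>w(i+1)$. We need two facts from \cite{FK}: the elements $A_r(x)$ and $A_r(y)$ commute, and
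\begin{equation}\label{eq:FK}
\sum_{w\in S_n}\fG_w(x;y)\,u_w=B_n(y_n)\cdots B_1(y_1)\,A_1(x_1)\cdots A_n(x_n).
\end{equation}
We have $h_i(x)h_i(y)=h_i(x\oplus y)$. With $\bar x=-x/(1+\beta x)$ this gives $h_i(\bar x)=h_i(x)^{-1}$ and $B_r(x)=A_r(\bar x)^{-1}$. Hence for fixed $r$, all the elements $A_r(\cdot)$ and $B_r(\cdot)$ commute.

Abbreviate $A_r[i,s]=A_r(x_i)\cdots A_r(x_s)$ and $B_r[t,j]=B_r(y_t)\cdots B_r(y_j)$. These products are empty when $s<i$ or $t<j$ respectively.

\begin{lem}\label{lem:block}
For $r<n$, $i\le s$ and $j\le t$ we have
\begin{equation}\label{eq:half}
A_r[i,s]=\pi^x_{s:i}\bigl(A_r(x_i)A_{r+1}[i+1,s]\bigr),\qquad
B_r[t,j]=\pi^y_{t:j}\bigl(B_{r+1}[t,j+1]B_r(y_j)\bigr),
\end{equation}
and
\begin{multline}\label{eq:block}
B_r[t,j]\,A_r[i,s]=B_{r+1}[t,j]\,A_{r+1}[i,s]\\
+\pi^x_{s:i}\pi^y_{t:j}\Bigl((x_i\oplus y_j)\,B_{r+1}[t,j+1]\,A_{r+1}(x_i)\,u_r\,B_{r+1}(y_j)\,A_{r+1}[i+1,s]\Bigr).
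\end{multline}
\end{lem}

\begin{proof}
Write $A_r(x_i)A_{r+1}(x_{i+1})=A_r(x_i)A_r(x_{i+1})\,h_r(\bar x_{i+1})$. The product $A_r(x_i)A_r(x_{i+1})$ is symmetric, and $\pi_i(\bar x_{i+1})=-\partial_i(x_ix_{i+1})=0$. Therefore
\[
\pi_i^x\bigl(A_r(x_i)A_{r+1}(x_{i+1})\bigr)=A_r(x_i)A_r(x_{i+1}).
\]
Iterating gives the first identity in \eqref{eq:half}. The second follows in the same way from $B_{r+1}(y)=h_r(\bar y)B_r(y)$. Next,
\begin{align*}
B_r(y)A_r(x)=A_r(x)B_r(y)&=A_{r+1}(x)\,h_r(x\oplus y)\,B_{r+1}(y)\\
&=B_{r+1}(y)A_{r+1}(x)+(x\oplus y)\,A_{r+1}(x)\,u_r\,B_{r+1}(y).
\end{align*}
Apply \eqref{eq:half} to both factors on the left of \eqref{eq:block}, and substitute this for $B_r(y_j)A_r(x_i)$. The term $B_{r+1}[t,j]A_{r+1}[i,s]$ is symmetric in each alphabet, so the operators fix it.
\end{proof}

\subsection{Growing a tableau}
We read \eqref{eq:FK} as a lattice path, with a horizontal step for each $B$ and a vertical step for each $A$. Then \eqref{eq:block} either keeps a corner of the path or pushes it across one cell. Lascoux \cite{La} uses Demazure operators in two alphabets in a similar way to enlarge the shape of a Cauchy kernel.

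For an increasing tableau $T$, let $u_{T,i}$ be the product of the $u_e$ over the entries $e$ of row $i$, from right to left. Put $u_T=u_{T,1}u_{T,2}\cdots$, so that $u_T=\beta^{|T|-\ell(w(T))}u_{w(T)}$. Suppose that $T$ has shape $\nu$ and that its entries are less than $r$, where $r\le n$. With $\nu_0=n$ and $r\vee j=\max(r,j)$, define
\begin{equation}\label{eq:F}
F_i=\Bigl(\prod_{\nu_{i-1}\ge j>\nu_i}B_{r\vee j}(y_j)\Bigr)A_{r\vee i}(x_i)\,u_{T,i},\qquad E_r(T)=F_1F_2\cdots F_n,
\end{equation}
where $j$ decreases from left to right in the product. Then $E_1(\varnothing)$ is the right side of \eqref{eq:FK}, and $E_n(T)=u_T$.

\begin{prop}\label{prop:grow}
If $r<n$ and the entries of $T$ are less than $r$, then
\[
E_r(T)=\sum_{T'}\Bigl(\prod_{c\in T'\setminus T}\sC_c\Bigr)E_{r+1}(T').
\]
Here $T'$ runs over the tableaux obtained by writing $r$ in any set, possibly empty, of addable cells of $T$.
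\end{prop}

\begin{proof}
The factors of $E_r(T)$ with subscript $r$ are those in the variables $x_1,\ldots,x_r$ and $y_1,\ldots,y_r$. Since $\nu$ has fewer than $r$ rows and fewer than $r$ columns, these factors fall into \emph{blocks} $B_r[t,j]A_r[i,s]$, one for each addable cell $c=(i,j)$. The numbers $s$ and $t$ are those which define $\sC_c$ when $c$ receives the entry $r$.

The block of $c$ is interrupted by the words $u_{T,i},\ldots,u_{T,s-1}$. Every cell in these rows has a cell beneath it, so their entries are at most $r-2$. We may therefore move these words to the right end of the block.

Now apply \eqref{eq:block} to each block. Every variable occurs in only one factor of $E_r(T)$, so the resulting operators $\sC_c$ commute and can be taken outside the whole product. All factors $A$ and $B$ now have subscript at least $r+1$, and so they commute with every letter of $T$. This lets us return each row word to its place in \eqref{eq:F} without changing the order of the letters. If the second term of \eqref{eq:block} was chosen at $c$, then $u_{T,i}$ lands immediately after the new $u_r$, and $B_{r+1}(y_j)$ becomes the first factor of $F_{i+1}$. The result is $E_{r+1}(T')$, where $T'\setminus T$ consists of the cells at which the second term was chosen.
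\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Take $n$ with $w\in S_n$, so that every $T$ with $w(T)=w$ has entries less than $n$. Apply Proposition~\ref{prop:grow} to $E_1(\varnothing)$ for $r=1,\ldots,n-1$. Each increasing tableau with entries less than $n$ is produced exactly once, and so
\[
\sum_{v\in S_n}\fG_v(x;y)\,u_v=\sum_T\sC_{c_1}\cdots\sC_{c_{|T|}}(1)\;u_T .
\]
The coefficient of $u_w$ gives the formula.

Let $c_l=(i,j)$ have entry $r$, and let $\nu$ be the shape formed by the smaller entries. The rows $i,\ldots,s$ of $\nu$ have equal length, as do the columns $j,\ldots,t$. Hence $D_\nu$ commutes with $\pi^x_{s:i}\pi^y_{t:j}$. So do the factors $x_{i'}\oplus y_{j'}$ of the other cells with entry $r$, since those belong to other blocks. By induction on $l$, the product of the factors of $c_1,\ldots,c_{l-1}$ can thus be moved to the right of the operators of $c_l$. In the end $\sC_{c_1}\cdots\sC_{c_{|T|}}(1)$ is a product of operators $\pi^x_i$ and $\pi^y_j$ applied to $D_\lambda$, where $\lambda$ is the shape of $T$.
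\end{proof}

\begin{eg}
For $w=2143$ the tableaux are $\begin{smallmatrix}1&3\end{smallmatrix}$, $\begin{smallmatrix}1\\3\end{smallmatrix}$ and $\begin{smallmatrix}1&3\\3\end{smallmatrix}$. With $p=x_1\oplus y_2\oplus y_3$ and $q=x_2\oplus x_3\oplus y_1$ we get
\[
\fG_{2143}(x;y)=\pi_2^yD_{(2)}+\pi_2^xD_{(1,1)}+\beta\,\pi_2^x\pi_2^yD_{(2,1)}=(x_1\oplus y_1)(p+q+\beta pq).
\]
\end{eg}

\begin{rem}
The $\pi_j^y$ preserve the value at $y=0$, so a double Lascoux polynomial specializes there to a Lascoux polynomial. This gives the Lascoux positivity of $\fG_w(x)$ proved in \cite{SY}. Combined with \eqref{eq:FK}, that result expands $\fG_w(x;y)$ positively in the products $\fL_a(x)\fL_b(y)$. Theorem~\ref{thm:double} is stronger than this consequence. Indeed, $D_\lambda$ is the double Grothendieck polynomial of a dominant permutation, so by \eqref{eq:keyrule} each double Lascoux polynomial is itself an $\NN[\beta]$-linear combination of such products.
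\end{rem}

\section{Involution Schubert and Grothendieck polynomials}\label{sec:inv}

\subsection{Two modules}
In the \emph{symplectic case} $n$ is even. There is a right $\mathcal H$-module with basis $m_z$ indexed by the fixed-point-free involutions $z\in S_n$, in which
\[
m_zu_i=\begin{cases}m_{s_izs_i}&\text{if }z(i)<z(i+1)\\0&\text{if }z(i)=i+1\\ \beta m_z&\text{otherwise.}\end{cases}
\]
Put $m=m_{s_1s_3\cdots s_{n-1}}$. In the \emph{orthogonal case} we set $\beta=0$, index the basis by all involutions, put $m=m_{\id}$, and let
\[
m_zu_i=\begin{cases}0&\text{if }z(i)>z(i+1)\\ m_{zs_i}&\text{if }z\text{ fixes }i\text{ and }i+1\\ m_{s_izs_i}&\text{otherwise.}\end{cases}
\]
Let $\cyc(z)$ be the number of $2$-cycles of $z$. The known expansions of $\fG^{\Sp}_z$ into Grothendieck polynomials \cite{MP} and of $\fS_z^{\Or}$ into Schubert polynomials \cite{HMP,WY} say that
\begin{equation}\label{eq:invgen}
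m\,A_1(x_1)\cdots A_n(x_n)=\begin{cases}\sum_z\fG^{\Sp}_z\,m_z&\text{in the symplectic case}\\[2pt] \sum_z2^{-\cyc(z)}\fS^{\Or}_z\,m_z&\text{in the orthogonal case.}\end{cases}
\end{equation}

\begin{lem}\label{lem:reflect}
In the orthogonal case, $mA_r(x)=mB_r(x)$ for all $r$. In the symplectic case, $mA_r(x)=mB_r(x)=mB_{r+1}(x)$ for all odd $r$.
\end{lem}

\begin{proof}
We omit the argument $x$ and use descending induction from $r=n-1$, where the claims are clear. In the orthogonal case $mu_{r+1}u_r=mu_ru_{r+1}$, so
\[
mA_r=mB_{r+1}h_r=m\,h_{r+1}h_rB_{r+2}=m\,h_rh_{r+1}B_{r+2}=mB_r .
\]
In the symplectic case with $r$ odd, we have $mu_r=mu_{r+2}=0$ and $mu_{r+1}u_r=mu_{r+1}u_{r+2}$. Hence
\[
mA_r=mB_{r+3}\,h_{r+1}h_r=m\,h_{r+1}h_rB_{r+3}=m\,h_{r+1}h_{r+2}B_{r+3}=mB_{r+1}=mB_r .\qedhere
\]
\end{proof}

\subsection{Growing a shifted tableau}
We draw shifted shapes below the diagonal. Let $\Delta$ be $\{(i,j):i\ge j\geq1\}$ in the orthogonal case, and $\{(i,j):i>j\geq 1\}$ in the symplectic case. A \emph{shifted tableau} is a filling of a finite order ideal of $\Delta$ by positive integers, strictly increasing along rows and columns. In the symplectic case we require the entries in the cells $(j+1,j)$ to be even. Define $u_{T,i}$, $u_T$ and the row lengths $\nu_i$ as before. Let $k(T)$ be the number of nonempty columns, and put
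\[
D_T=\prod_{(i,i)\in T}x_i\prod_{(i,j)\in T,\ i>j}(x_i\oplus x_j).
\]
The column lengths of $T$ form a strict partition $\mu$. In the symplectic case $D_T$ is the product defining the $P$-Lascoux polynomials of shape $\mu$. In the orthogonal case $2^{k(T)}D_T$ is the product defining the $Q$-key polynomials of shape $\mu$.

\begin{thm}\label{thm:shifted}
In both cases there are explicit products $\pi_T$ of operators $\pi_i$ such that
\[
m\,A_1(x_1)\cdots A_n(x_n)=\sum_T\pi_T(D_T)\;m\,u_T,
\]
where $T$ runs over the shifted tableaux with entries less than $n$.
\end{thm}

\begin{proof}
Let $T$ have entries less than $r$, where $r\le n$, and write $k=k(T)$. Set $d=k+2$ if we are in the symplectic case and $r$ is even, and $d=k+1$ otherwise. Then $T$ contains every cell of $\Delta$ with $i<d$, and no cell with $j\ge d$. The entries in row $i$ are at least $i$. Together with the parity condition, this shows that $d\le r$ and that row $r$ is empty. Define
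\[
E_r(T,d)=m\,u_{T,1}\cdots u_{T,d-1}\,F_dF_{d+1}\cdots F_n .
\]
Here $F_i$ is given by \eqref{eq:F} with $y=x$, and $\nu_{d-1}$ is read as $d-1$ in $F_d$. We write $E_r(T)$ when $d$ has the value just specified. Thus $E_1(\varnothing)$ is the left side of the theorem, and $E_n(T)=mu_T$. We will show that for $r<n$,
\begin{equation}\label{eq:shiftstep}
D_T\,E_r(T)=\sum_{T'}\pi_{T',r}\bigl(D_{T'}\,E_{r+1}(T')\bigr).
\end{equation}
The sum is over the shifted tableaux obtained from $T$ by adding any number of entries $r$, and $\pi_{T',r}$ is the product of the operators produced below. The theorem then follows with $\pi_T=\pi_{T_{\le1},1}\cdots\pi_{T_{\le n-1},n-1}$, where $T_{\le r}$ is the part of $T$ with entries at most $r$.

In $E_r(T)$, each of $x_1,\ldots,x_{d-1}$ occurs only in one factor $B$, and each of $x_d,\ldots,x_n$ occurs only in one factor $A$. The factors with subscript $r$ fall into blocks of two kinds.
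\begin{itemize}
\item There is an \emph{ordinary block} for each addable cell $(i,j)$ with $i\ge d>j$. We expand it by \eqref{eq:block}, exactly as in Proposition~\ref{prop:grow}.
\item If $\nu_d=d-1$, there is also an \emph{initial block} $A_r[d,s]$. After moving the interrupting row words as before, we rewrite it by \eqref{eq:half} as $\pi_{s:d}\bigl(A_r(x_d)A_{r+1}[d+1,s]\bigr)$.
\end{itemize}
When the initial block is present, every cell in the rows above $d$ has a cell beneath it. So $u_{T,1}\cdots u_{T,d-1}$ commutes with all $u_e$ for $e\ge r$, and Lemma~\ref{lem:reflect} can be applied to $A_r(x_d)$.

The polynomial $D_T$ is a symmetric function of $x_1,\ldots,x_{d-1}$ times $\prod_{i\ge d}\prod_{j\le\nu_i}(x_i\oplus x_j)$. It is therefore symmetric in the $A$-variables of any block, and also in its $B$-variables. Hence all the operators can be taken outside $D_TE_r(T)$. It remains to identify the terms, and there are three cases.

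\emph{Orthogonal case.} The only addable cell that can lack an ordinary block is $(d,d)$. It is addable exactly when the initial block is present. By Lemma~\ref{lem:reflect},
\[
mA_r(x_d)=m\,h_r(x_d)B_{r+1}(x_d)=mA_{r+1}(x_d)+x_d\,m\,u_rB_{r+1}(x_d).
\]
The first term leaves $(d,d)$ empty. The second writes $r$ in that cell, supplies its factor $x_d$, and replaces $d$ by $d+1$. This proves \eqref{eq:shiftstep}.

\emph{Symplectic case, $r$ odd.} Here $d=k+1$ and $\nu_d=k$, so the initial block is present. The ordinary blocks account for all addable cells other than $(k+2,k+1)$, which cannot hold an odd entry. The relation $mA_r(x_d)=mB_{r+1}(x_d)$ adds no cell and replaces $d$ by $k+2$. This is the value prescribed for the even number $r+1$.

\emph{Symplectic case, $r$ even.} Here $d=k+2$ and $\nu_d\le k$. There is no initial block, and every addable cell has an ordinary block. We obtain the terms $E_{r+1}(T',k+2)$. If $T'$ contains $(k+2,k+1)$, then $k+2=k(T')+1$, as prescribed. Otherwise $k(T')=k$, and the term begins with
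\[
m\,u_{T,1}\cdots u_{T,k+1}\,B_{r+1}(x_{k+1}).
\]
These letters are less than $r$, so they commute with $A_{r+1}$ and $B_{r+1}$. Since $r+1$ is odd, Lemma~\ref{lem:reflect} turns $B_{r+1}(x_{k+1})$ into $A_{r+1}(x_{k+1})$. The term therefore equals $E_{r+1}(T',k+1)$, as required.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Each $mu_T$ is zero or a power of $\beta$ times some $m_z$. Comparing Theorem~\ref{thm:shifted} with \eqref{eq:invgen} gives
\[
\fG_z^{\Sp}=\sum_{e\ge0}\ \sum_{T:\ mu_T=\beta^em_z}\beta^e\,\pi_T(D_T),\qquad
\fS^{\Or}_z=\sum_{T:\ mu_T=m_z}2^{\cyc(z)-k(T)}\,\pi_T\bigl(2^{k(T)}D_T\bigr).
\]
We must check that $\cyc(z)\ge k(T)$ in the second sum. In $u_T$, the letters before a diagonal entry $r$ are at most $r-2$. So this $u_r$ acts on an involution fixing $r$ and $r+1$, and it creates a $2$-cycle. No letter decreases the number of $2$-cycles.
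\end{proof}

\begin{eg}
For $z=(1,2)(3,4)(5,6)$ the orthogonal tableaux are $\begin{smallmatrix}1\\3\\5\end{smallmatrix}$ and $\begin{smallmatrix}1\\3&5\end{smallmatrix}$. They give
\begin{align*}
\tfrac18\fS_z^{\Or}&=x_1(x_1+x_2+x_3)(x_1+\cdots+x_5)\\
&=\pi_2\pi_4\pi_3\bigl(x_1(x_1+x_2)(x_1+x_3)\bigr)+\pi_2\bigl(x_1x_2(x_1+x_2)\bigr).
\end{align*}
\end{eg}

\begin{rem}\label{rem:mult}
The $P$-key polynomials are linearly dependent, so expansions into them need not be unique. We show that for some $z$ no expansion is multiplicity-free. Take $\beta=0$ and $n=4k$, and define $z$ by $m_z=mu_2u_6\cdots u_{4k-2}$. Then $\fG_z^{\Sp}=\fS_{s_2s_6\cdots s_{4k-2}}$. Suppose that this is written as a sum of $P$-key polynomials.

Let $w_0\in S_N$ be the longest element, with $N$ large. The operator $\pi_{w_0}$ sends a $P$-key polynomial of shape $\mu$ to the Schur $P$-polynomial $P_\mu$ \cite{MS}. It sends our Schubert polynomial to its Stanley symmetric polynomial $(x_1+\cdots+x_N)^k=\sum_\mu g^\mu P_\mu$. Here $g^\mu$ counts standard shifted tableaux, and $\sum_\mu2^{k-\ell(\mu)}(g^\mu)^2=k!$ \cite[III.8]{Mac}. So the sum has $\sum_\mu g^\mu\ge\sqrt{k!/2^k}$ terms.

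On the other hand, $P$-key polynomials have nonnegative coefficients \cite{MS}, so every term lies in $\poly_n$. Since $\pi_jg$ and $g$ agree at $x_{j+1}=0$, every term can be written as $\pi_vD_T$ with $v\in S_n$. The sequence $(\deg_{x_i}D_T)_{i\le n}$ has sum $2k$ and determines $D_T$, and $D_T$ is symmetric in any variables of equal degree. Hence a term is determined by a rearrangement of this sequence, and there are at most $2^{6k}$ distinct terms. For large $k$ some term must repeat.
\end{rem}

\end{document}
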